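\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}_\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the logarithmic two-point Weyl law]{A short proof of the logarithmic two-point Weyl law for manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
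We give a short proof of Keeler's theorem that, on a compact Riemannian manifold without conjugate points, the remainder in the two-point Weyl law and all of its derivatives gain a factor of $1/\log\lambda$ over H\"ormander's bound. A mean value formula for eigenfunctions compares a smoothed spectral function, in $L^2$, with a sum over geodesics that involves only the leading Hadamard coefficient. The comparison saves a power of $\lambda$, so pointwise bounds on all derivatives follow by interpolation. The smoothing is then removed by comparing the multiplier with its square. The argument uses no earlier form of the Weyl law, and it also gives Keeler's bound away from the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth, closed, connected Riemannian manifold $(M,g)$ of dimension $n\ge2$, with nonnegative Laplace--Beltrami operator $\Delta_g$. Choose a real orthonormal basis $\{\varphi_j\}$ of $L^2(M)$ with $\Delta_g\varphi_j=\lambda_j^2\varphi_j$ and $\lambda_j\ge0$. This article concerns the \emph{spectral function}
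\[
E_\lambda(x,y)=\sum_{\lambda_j\le\lambda}\varphi_j(x)\varphi_j(y).
\]
When $d_g(x,y)<\inj(M,g)$, one compares it with its Euclidean counterpart by writing
\begin{equation}\label{weyl}
E_\lambda(x,y)=\frac{\lambda^n}{(2\pi)^n}\int_{B_x^*M}e^{i\lambda\langle\exp_x^{-1}(y),\xi\rangle_g}\frac{d\xi}{\sqrt{\det g_x}}+R_\lambda(x,y),
\end{equation}
where $B_x^*M$ is the unit ball of $T_x^*M\cong T_xM$.

The work of Levitan \cite{Levitan}, Avakumovi\'c \cite{Avakumovic} and H\"ormander \cite{Hormander} gives $R_\lambda=\mathcal O(\lambda^{n-1})$ near the diagonal, and the round sphere shows that nothing better holds in general. At a point where the geodesic loops have measure zero, Safarov \cite{Safarov} and Sogge and Zelditch \cite{SZ} obtained $o(\lambda^{n-1})$ on the diagonal. Canzani and Hanin \cite{CH1,CH2} extended this to nearby pairs of points and to derivatives. B\'erard \cite{Berard} gained a factor of $1/\log\lambda$ on the diagonal in nonpositive curvature and on surfaces without conjugate points, and Bonthonneau \cite{Bonthonneau} showed that the absence of conjugate points suffices in every dimension. Keeler \cite{Keeler} then proved the two-point version below. Our purpose is to give a simpler proof of it.

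\begin{thm}[Keeler]\label{main}
If $(M,g)$ has no conjugate points, then for all multi-indices $\alpha,\beta$ there is a constant $C_{\alpha,\beta}$ such that, for all large $\lambda$,
\[
\sup_{d_g(x,y)\le\frac12\inj(M,g)}\big|\partial_x^\alpha\partial_y^\beta R_\lambda(x,y)\big|\le\frac{C_{\alpha,\beta}\,\lambda^{n-1+|\alpha|+|\beta|}}{\log\lambda}.
\]
\end{thm}

Changing one cutoff function in the proof gives the companion result of \cite{Keeler}; see Remark~\ref{far_remark}.

\begin{thm}[Keeler]\label{far}
If $(M,g)$ has no conjugate points, then for all $\alpha,\beta$ and $\ve>0$ there is a constant $C_{\alpha,\beta,\ve}$ such that, for all large $\lambda$,
\[
\sup_{d_g(x,y)\ge\ve}\big|\partial_x^\alpha\partial_y^\beta E_\lambda(x,y)\big|\le\frac{C_{\alpha,\beta,\ve}\,\lambda^{n-1+|\alpha|+|\beta|}}{\log\lambda}.
\]
\end{thm}

For the consequences concerning spectral clusters and monochromatic random waves, we refer to \cite{Keeler}.

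The proof in \cite{Keeler} expands the wave kernel in the Hadamard parametrix, to an order depending on $n,\alpha,\beta$. It controls the remainder by energy estimates and treats each term by stationary phase. It also needs exponential bounds on the derivatives, in both variables, of all the Hadamard coefficients and of $\exp^{-1}$, as well as a separate spectral cluster estimate with derivatives. Canzani and Galkowski \cite{CG} later obtained logarithmic gains of this type under general dynamical hypotheses, using the microlocal method of geodesic beams.

The proof given here needs none of these ingredients. Its analytic tools are the Paley--Wiener--Schwartz theorem, basic properties of Sobolev spaces, and the decay of the Fourier transforms of the ball and the sphere. Its geometric estimates concern $\exp_x$ with $x$ held fixed, and they follow from the chain rule and a scalar differential inequality.

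\subsection{Outline of the Proof of Theorem \ref{main}}
We replace the indicator function of $[-\lambda,\lambda]$ by a smooth approximation $f$ whose Fourier transform is supported in $[-T,T]$, where $T=c\log\lambda$. The main estimate says that the kernel of $f(\sqrt{\Delta_g})$ agrees with the Euclidean one up to $\mathcal O(\lambda^{n-5/4})$. This applies equally to $f^2$, and $3(f-f^2)$ dominates the error made in smoothing. The theorem then follows from the Cauchy--Schwarz inequality.

To prove the main estimate, we fix $x$, multiply the Euclidean kernel on $T_xM$ by the leading Hadamard coefficient, and push it down to $M$. Green's formula gives an exact expression for the Fourier coefficients of the error. It shows that the error has $L^2$ norm at most $\lambda^{(n-3)/2}$, up to a factor $Ce^{CT}\log\lambda$. Passing from $L^2$ to pointwise bounds at frequency $\lambda$ costs about $\lambda^{n/2}$, which leaves us almost half a power below $\lambda^{n-1}$. This is why one coefficient is enough. The spare power also lets us obtain all derivatives, including those in $x$, by interpolation with a trivial bound.

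Several of these ideas have earlier sources. The time scale $c\log\lambda$ and the sum over geodesics with exponential losses are B\'erard's \cite{Berard}. Identity \eqref{transport} is the first step of Hadamard's construction, and our use of the fact that its coefficient is $1+\mathcal O(d_g^2)$ follows \cite{CH1,Keeler}. Avakumovi\'c's method in dimension three starts from a one-term parametrix for the resolvent (see \cite{Avakumovic,FS}). Arsen'ev and Il'in \cite{AI} used a mean value formula to estimate sums of squares of eigenfunctions. The divided difference \eqref{q_def} was used by Huang and Sogge \cite{HS}, who gain the same half power, and by Huang and Zhang \cite{HZ}, to compare a Schr\"odinger operator with $\Delta_g$. Those papers take the Weyl law for $\Delta_g$ as given, whereas we use the divided difference to compare $\Delta_g$ with the flat Laplacian. Finally, comparing an operator with its square is a familiar way to show that it is nearly a projection; see for instance \cite{Landau}.

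\subsection{Organization of the Paper}
Section \ref{smoothing} reduces both theorems to Proposition \ref{key}. Section \ref{meanvalue} contains the mean value formula and the $L^2$ estimate, and Section \ref{pointwise} completes the proof of the proposition. The geometric bounds are proved in Appendix \ref{geometry}.

\section{The Spectral Function and Its Smoothing}\label{smoothing}

From now on $(M,g)$ has no conjugate points. Derivatives and $C^m$ norms refer to a fixed finite atlas, each of whose charts extends to a neighborhood of the closure of its domain. We identify $T_xM$ with $\R^n$ by an orthonormal frame. Constants never depend on $x$, $y$, the frame, or the parameters $\lambda\ge2$ and $T\ge1$. In expressions of the form $e^{CT}$, the constant depends only on $(M,g)$.

Fix $\psi\in C^\infty(M\times M)$ which equals $1$ near the diagonal and is supported where $d_g(x,y)<\inj(M,g)$. For a bounded, rapidly decreasing function $h$ on $[0,\infty)$, set
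\begin{gather*}
K_h(x,y)=\sum_jh(\lambda_j)\varphi_j(x)\varphi_j(y),\qquad
k_h(v)=\frac1{(2\pi)^n}\int_{\R^n}e^{iv\cdot\xi}h(|\xi|)\,d\xi,\\
K_h^0(x,y)=\psi(x,y)\,k_h(\exp_x^{-1}(y)).
\end{gather*}
Since $k_h$ is radial, $K_h^0$ does not depend on the frame. Let $\one$ be the indicator function of $[0,\lambda]$. Then $K_{\one}=E_\lambda$, and $K^0_{\one}$ is $\psi$ times the main term of \eqref{weyl}.

We have the crude bounds
\begin{equation}\label{crude}
\|K_h^0\|_{C^m}\le C_m\int_0^\infty|h(\tau)|(1+\tau)^{n-1+m}\,d\tau,\qquad
\|K_h\|_{C^m}\le C_m\sup_{\tau\ge0}|h(\tau)|(1+\tau)^{2n+m}.
\end{equation}
For the first, differentiate under the integral sign, using a smooth local frame. For the second, recall that $\|u\|_{H^s(M)}^2$ is comparable to $\sum_j(1+\lambda_j)^{2s}|(u,\varphi_j)_{L^2}|^2$. By duality, the Sobolev embedding $H^{n+|\alpha|}(M)\subset C^{|\alpha|}(M)$ gives $\sum_j(1+\lambda_j)^{-2n-2|\alpha|}|\partial^\alpha\varphi_j(x)|^2\le C_\alpha$, and we apply Cauchy--Schwarz.

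Call a family of even Schwartz functions $f=f_{\lambda,T}$ \emph{admissible} if $\supp\wh f\subset[-T,T]$ and, for every $N$,
\begin{equation}\label{admissible}
|f(\tau)-\one(\tau)|+T^{-1}|f'(\tau)|\le C_N(1+T|\tau-\lambda|)^{-N},\qquad\tau\ge0.
\end{equation}
Since $1+\tau\le2\lambda(1+T|\tau-\lambda|)$, it follows that for all $s\ge0$ and $\tau\ge0$,
\begin{equation}\label{moments}
|f(\tau)|\le\frac{C_s\lambda^s}{(1+\tau)^s},\qquad
\int_0^\infty\big(T|f(\sigma)-\one(\sigma)|+|f'(\sigma)|\big)(1+\sigma)^s\,d\sigma\le C_s\lambda^s.
\end{equation}
The following is our main estimate.

\begin{prop}\label{key}
There is $c>0$, depending only on $(M,g)$, such that if $f$ is admissible and $T=c\log\lambda$, then for every $m$ and all large $\lambda$,
\[
\|K_f-K_f^0\|_{C^m(M\times M)}\le C_m\lambda^{n-\frac54+m}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{key}]
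Let $T=c\log\lambda$. If $f$ is admissible, then \eqref{crude} and \eqref{moments} give $\|K_f^0-K_{\one}^0\|_{C^m}\le C_m\lambda^{n-1+m}/T$. Hence, by the proposition,
\begin{equation}\label{smoothed}
\|K_f-K_{\one}^0\|_{C^m}\le\frac{C_m\lambda^{n-1+m}}{\log\lambda}\qquad\text{for every }m.
\end{equation}
Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$ and $\supp\wh\rho\subset[-\frac12,\frac12]$, and take
\[
f(\tau)=\int_{T(\tau-\lambda)}^{T(\tau+\lambda)}\rho(s)\,ds.
\]
This is the convolution of $T\rho(T\,\cdot)$ with the indicator function of $[-\lambda,\lambda]$. Thus $0\le f\le1$ and $\supp\wh f\subset[-\frac T2,\frac T2]$, and \eqref{admissible} holds because $\rho$ decays rapidly. Since $|f^2-\one|\le2|f-\one|$ and $|(f^2)'|\le2|f'|$, both $f$ and $f^2$ are admissible. We apply \eqref{smoothed} to each with $m=2|\alpha|$, subtract, and evaluate $\partial_x^\alpha\partial_y^\alpha$ on the diagonal to obtain
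\begin{equation}\label{defect}
\sum_j(f-f^2)(\lambda_j)\,|\partial^\alpha\varphi_j(x)|^2\le\frac{C_\alpha\lambda^{n-1+2|\alpha|}}{\log\lambda}.
\end{equation}

For large $\lambda$ we have $f\ge\int_0^{T\lambda}\rho\ge\frac13$ on $[0,\lambda]$, while $f\le\frac12$ on $(\lambda,\infty)$. Therefore
\[
|\one-f|\le3f(1-f)\qquad\text{on }[0,\infty).
\]
By Cauchy--Schwarz and \eqref{defect},
\[
\big|\partial_x^\alpha\partial_y^\beta(E_\lambda-K_f)(x,y)\big|
\le3\sum_j(f-f^2)(\lambda_j)\,|\partial^\alpha\varphi_j(x)|\,|\partial^\beta\varphi_j(y)|
\le\frac{C_{\alpha,\beta}\lambda^{n-1+|\alpha|+|\beta|}}{\log\lambda}.
\]
Together with \eqref{smoothed}, this gives
\begin{equation}\label{global}
\|E_\lambda-K_{\one}^0\|_{C^m(M\times M)}\le\frac{C_m\lambda^{n-1+m}}{\log\lambda}\qquad\text{for every }m.
\end{equation}
The theorem follows on choosing $\psi=1$ on a neighborhood of $\{d_g\le\frac12\inj(M,g)\}$.
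\end{proof}

\begin{rmk}[Proof of Theorem \ref{far}]\label{far_remark}
Choose $\psi$ supported in $\{d_g<\ve\}$ instead. Then $K^0_{\one}$ vanishes near $\{d_g\ge\ve\}$, so \eqref{global} gives Theorem \ref{far}.
\end{rmk}

\section{Approximation via a Mean Value Formula}\label{meanvalue}

Fix $x\in M$ and an admissible $f$. As there are no conjugate points, $p=\exp_x:\R^n\to M$ is a local diffeomorphism. Thus $\wt g=p^*g$ is a Riemannian metric on $\R^n$. Write its volume element as $\Theta(v)\,dv$, and let $a=\Theta^{-1/2}$, which is the leading Hadamard coefficient. We will approximate $K_f(x,y)$ by the following sum over the geodesics from $x$ to $y$:
\begin{equation}\label{S_def}
S_f(x,y)=\sum_{v\in p^{-1}(y)}a(v)k_f(v).
\end{equation}
The error will involve the divided difference
\begin{equation}\label{q_def}
q(\tau,\sigma)=\frac{f(\tau)-f(\sigma)}{\tau^2-\sigma^2},
\end{equation}
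whose singularities are removable because $f$ is even and entire.

We first observe that for each $\tau\ge0$,
\begin{equation}\label{support}
\text{the inverse Fourier transforms of $f(|\xi|)$ and $q(\tau,|\xi|)$ vanish for $|v|>T$.}
\end{equation}
Indeed, if $h$ is $f$ or $q(\tau,\cdot)$, then $h$ is even and entire, and $h(z)=\mathcal O(e^{T|\im z|})$. If $\zeta\in\C^n$ and $z^2=\zeta\cdot\zeta$, then $2(\im z)^2=|\zeta\cdot\zeta|-\re(\zeta\cdot\zeta)\le2|\im\zeta|^2$. Hence $h(\sqrt{\zeta\cdot\zeta})$ is entire on $\C^n$ and is $\mathcal O(e^{T|\im\zeta|})$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{HormanderBook}, such a function is the Fourier transform of a distribution supported in $\{|v|\le T\}$. In particular, $k_f\in C_c^\infty(\R^n)$ and the sum \eqref{S_def} is finite.

Let $\Delta_0$ be the nonnegative Euclidean Laplacian, and let $\langle\cdot,\cdot\rangle$ be the distributional pairing on $\R^n$. We use the Euclidean spectral function and its density,
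\[
e_\sigma(v)=\frac1{(2\pi)^n}\int_{|\xi|\le\sigma}e^{iv\cdot\xi}\,d\xi,\qquad
\Phi_\sigma(v)=\frac{\sigma^{n-1}}{(2\pi)^n}\int_{\mathbb S^{n-1}}e^{i\sigma v\cdot\omega}\,d\omega.
\]
These are given by Bessel functions, and they satisfy the classical bounds \cite[Chapter IV]{SteinWeiss}
\begin{equation}\label{bessel}
|e_\sigma(v)|\le C\sigma^n(1+\sigma|v|)^{-\frac{n+1}2},\qquad
|\Phi_\sigma(v)|\le C\sigma^{n-1}(1+\sigma|v|)^{-\frac{n-1}2}.
\end{equation}
Finally, fix $\chi\in C_c^\infty(\{|v|<2\})$ equal to $1$ near $\{|v|\le1\}$. Define $V:C^\infty(M)\to C_c^\infty(\R^n)$ by
\begin{equation}\label{V_def}
Vu(v)=\chi(v/T)\,b(v)\,u(p(v)),\qquad\text{where }b=\Theta\,\Delta_{\wt g}a.
\end{equation}

\begin{lem}\label{identity}
For every $j$,
\[
\int_M(K_f-S_f)(x,y)\,\varphi_j(y)\,d\mathrm{vol}_g(y)=\int_0^\infty q(\lambda_j,\sigma)\,\langle\Phi_\sigma,V\varphi_j\rangle\,d\sigma.
\]
\end{lem}

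\begin{proof}
Let $k\in C_c^\infty(\R^n)$ be radial and put $r=|v|$. By the Gauss lemma, the $\wt g$-gradient of $k$ is $(\partial_rk)\partial_r$, and $\Delta_{\wt g}k=\Delta_0k-(\partial_r\log\Theta)\partial_rk$. Since $2\partial_ra=-a\,\partial_r\log\Theta$, the first order terms cancel in the product rule:
\begin{equation}\label{transport}
\Delta_{\wt g}(ak)=a\Delta_{\wt g}k-2\,\partial_ra\,\partial_rk+k\Delta_{\wt g}a=a\Delta_0k+k\Delta_{\wt g}a.
\end{equation}
The function $\wt\varphi_j=\varphi_j\circ p$ satisfies $\Delta_{\wt g}\wt\varphi_j=\lambda_j^2\wt\varphi_j$. Integrating \eqref{transport} against $\wt\varphi_j\Theta\,dv$ and using Green's formula, we get
\begin{equation}\label{green}
\big\langle(\lambda_j^2-\Delta_0)k,\;a\Theta\wt\varphi_j\big\rangle=\langle k,b\wt\varphi_j\rangle.
\end{equation}
By convolution with radial mollifiers, \eqref{green} extends to every compactly supported radial distribution $k$. In view of \eqref{support}, we may take $\wh k(\xi)=q(\lambda_j,|\xi|)$.

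For this choice, $(\lambda_j^2-\Delta_0)k=f(\lambda_j)\delta_0-k_f$. Since $\Theta(0)=1$, the left side of \eqref{green} equals
\[
f(\lambda_j)\varphi_j(x)-\int_{\R^n}ak_f\,\wt\varphi_j\,\Theta\,dv=\int_M(K_f-S_f)(x,y)\,\varphi_j(y)\,d\mathrm{vol}_g(y).
\]
The right side equals $\langle k,V\varphi_j\rangle$, because $\chi(v/T)=1$ near $\supp k$. By the definition of the inverse Fourier transform, this is
\[
\frac1{(2\pi)^n}\int_{\R^n}q(\lambda_j,|\xi|)\Big(\int_{\R^n}e^{iv\cdot\xi}\,V\varphi_j(v)\,dv\Big)d\xi,
\]
and it remains to write $\xi=\sigma\omega$ in polar coordinates.
\end{proof}

We now sum over $j$, with $\sigma$ held fixed.

\begin{lem}\label{L2}
We have $\|K_f(x,\cdot)-S_f(x,\cdot)\|_{L^2(M)}\le Ce^{CT}\lambda^{\frac{n-3}2}\log\lambda$.
\end{lem}

\begin{proof}
By \eqref{bessel}, $\|\Phi_\sigma\|_{L^2(|v|\le2T)}\le CT^{1/2}\sigma^{\frac{n-1}2}$. Also $\Delta_0\Phi_\sigma=\sigma^2\Phi_\sigma$. So for $l\in\{0,n\}$ and $u\in C^\infty(M)$, Lemma \ref{geo}(iii) gives
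\[
|\langle\Phi_\sigma,Vu\rangle|=\sigma^{-2l}|\langle\Phi_\sigma,\Delta_0^lVu\rangle|\le Ce^{CT}\sigma^{\frac{n-1}2-2l}\|u\|_{H^{2l}(M)}.
\]
By duality, the numbers $\mu_j(\sigma)=\langle\Phi_\sigma,V\varphi_j\rangle$ satisfy
\begin{equation}\label{means}
\big\|(1+\lambda_j)^{-2l}\mu_j(\sigma)\big\|_{\ell^2_j}\le Ce^{CT}\sigma^{\frac{n-1}2-2l},\qquad l\in\{0,n\}.
\end{equation}

Next let $\tau\ge0$, $\sigma>0$ and $\delta=1+|\sigma-\lambda|$. We claim that
\begin{equation}\label{q_bound}
|q(\tau,\sigma)|\le\frac1\sigma\left|\frac{f(\tau)-f(\sigma)}{\tau-\sigma}\right|\le\frac{2|f(\tau)|+2|f(\sigma)|}{\sigma\delta}+\frac{C_NT}{\sigma\delta^N}.
\end{equation}
This is clear if $|\tau-\sigma|\ge\delta/2$. Otherwise $1+|s-\lambda|\ge\delta/2$ for all $s$ between $\tau$ and $\sigma$, and the claim follows from the mean value theorem and \eqref{admissible}. When $\sigma\ge2\lambda$ we have $\delta\ge\sigma/2$. Hence \eqref{q_bound} and the first bound in \eqref{moments} yield
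\[
|q(\tau,\sigma)|\le
\begin{cases}
CT\sigma^{-1}(1+|\sigma-\lambda|)^{-1},&\sigma\le2\lambda,\\[2pt]
CT\lambda^{2n}\sigma^{-2}\big((1+\tau)^{-2n}+\sigma^{-2n}\big),&\sigma\ge2\lambda.
\end{cases}
\]
By Parseval's identity, Lemma \ref{identity}, Minkowski's inequality and \eqref{means}, the norm in the statement is at most
\[
\int_0^\infty\big\|q(\lambda_j,\sigma)\mu_j(\sigma)\big\|_{\ell^2_j}\,d\sigma
\le Ce^{CT}\left(\int_0^{2\lambda}\frac{\sigma^{\frac{n-3}2}\,d\sigma}{1+|\sigma-\lambda|}+\lambda^{2n}\int_{2\lambda}^\infty\sigma^{\frac{n-5}2-2n}\,d\sigma\right).
\]
Since $n\ge2$, the first term in parentheses is $\mathcal O(\lambda^{\frac{n-3}2}\log\lambda)$. The second is $\mathcal O(\lambda^{\frac{n-3}2})$.
\end{proof}

\section{Pointwise Estimates}\label{pointwise}

We first check that the sum over geodesics is close to the Euclidean kernel. The shortest geodesic and the longer ones are handled by the same bound.

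\begin{lem}\label{sup}
For all $x,y\in M$ we have $|S_f(x,y)-K_f^0(x,y)|\le Ce^{CT}\lambda^{n-\frac32}$.
\end{lem}

\begin{proof}
As $\frac{n+1}2\ge\frac32$, \eqref{bessel} gives $|v|^{3/2}|e_\sigma(v)|\le C\sigma^{n-\frac32}$. Since $k_f=-\int_0^\infty f'(\sigma)e_\sigma\,d\sigma$, it follows from \eqref{moments} that
\[
|v|^{3/2}|k_f(v)|\le C\lambda^{n-\frac32}.
\]
Put $\wt\psi(v)=\psi(x,p(v))$ if $|v|<\inj(M,g)$, and $\wt\psi(v)=0$ otherwise. By \eqref{support},
\[
S_f(x,y)-K_f^0(x,y)=\sum_{v\in p^{-1}(y),\ |v|\le T}\big(a(v)-\wt\psi(v)\big)k_f(v).
\]
The function $\wt\psi$ is bounded and equals $1$ on a fixed ball about $0$. So Lemma \ref{geo}(i) gives $|a(v)-\wt\psi(v)|\le Ce^{CT}|v|^{3/2}$ for $|v|\le T$. Each term of the sum is therefore at most $Ce^{CT}\lambda^{n-\frac32}$ in absolute value, and by Lemma \ref{geo}(ii) there are at most $Ce^{CT}$ terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
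Fix $(x_0,y_0)$ in a product of two charts. For large $\lambda$, define a smooth function on the closure of $\Omega=(-1,1)^{2n}$ by
\[
F(x',y')=\lambda^{-n}(K_f-K_f^0)\Big(x_0+\frac{x'}\lambda,\;y_0+\frac{y'}\lambda\Big).
\]
For each fixed $x'$, Lemmas \ref{L2} and \ref{sup} bound the $L^2$ norm of $F(x',\cdot)$ by
\[
Ce^{CT}\lambda^{-n}\Big(\lambda^{\frac n2}\lambda^{\frac{n-3}2}\log\lambda+\lambda^{n-\frac32}\Big)\le Ce^{CT}\lambda^{-\frac32}\log\lambda.
\]
Choose $c$ so small that $e^{CT}\le\lambda^{1/7}$ when $T=c\log\lambda$. Then
\[
\|F\|_{L^2(\Omega)}\le C\lambda^{-4/3}.
\]
On the other hand, \eqref{crude} and \eqref{moments} give $\|K_f-K_f^0\|_{C^N}\le C_N\lambda^{2n+N}$, and so
\[
\|F\|_{H^N(\Omega)}\le C_N\lambda^n\qquad\text{for every }N.
\]
Let $N>m+n+1$ and $\theta=(m+n+1)/N$. The Sobolev embedding and interpolation inequalities on a cube \cite[Theorems 4.12 and 5.2]{Adams} give
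\[
\|F\|_{C^m(\Omega)}\le C_m\|F\|_{H^{m+n+1}(\Omega)}\le C_N\|F\|_{L^2(\Omega)}^{1-\theta}\|F\|_{H^N(\Omega)}^\theta\le C_N\lambda^{-\frac43+\theta(n+\frac43)}.
\]
Take $N$ so large that the last exponent is at most $-\frac54$. Evaluating at the origin, we obtain
\[
\big|\partial_x^\alpha\partial_y^\beta(K_f-K_f^0)(x_0,y_0)\big|\le C_m\lambda^{n-\frac54+|\alpha|+|\beta|}
\]
for $|\alpha|+|\beta|\le m$, uniformly in $(x_0,y_0)$.
\end{proof}

\appendix
\section{Geometric Estimates}\label{geometry}

We keep the notation $p,\wt g,\Theta,a,b,V$ of Section \ref{meanvalue}. The arguments below are standard. The upper bounds come from iterating the geodesic flow, as in \cite[Lemma 3.1]{Zhang}, for example. The lower bound on $\Theta$ is a scalar form of the Riccati estimate of Green \cite{Green} and Eberlein \cite{Eberlein}. It is weaker than the bound of \cite{Bonthonneau}, where it is remarked that an exponential lower bound would probably suffice for B\'erard's argument.

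\begin{lem}\label{geo}
There is a constant $C$ such that the following hold for all $x,y\in M$ and $T\ge1$.
\begin{enumerate}
\item[(i)] $a(v)\le Ce^{C|v|}$ for all $v$, and $|a(v)-1|\le C|v|^2$ for $|v|\le1$.
\item[(ii)] $\#\{v\in p^{-1}(y):|v|\le2T\}\le Ce^{CT}$.
\item[(iii)] $\|Vu\|_{H^m(\R^n)}\le Ce^{CT}\|u\|_{H^m(M)}$ for $u\in C^\infty(M)$ and $m=0,1,\dots,2n$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin by showing that
\begin{equation}\label{theta}
\Theta(v)\ge C^{-1}e^{-C|v|}.
\end{equation}
For $|v|\le1$ this follows from the compactness of $M$. Given a unit vector $\omega$, let $A(r)$ be the normal matrix Jacobi field along $r\mapsto p(r\omega)$ with $A(0)=0$ and $A'(0)=I$. Then $\det A(r)=r^{n-1}\Theta(r\omega)>0$ for $r>0$. The matrix $U=A'A^{-1}$ is symmetric and satisfies $\tr U'+\tr(U^2)=-\mathrm{Ric}$, with the Ricci curvature evaluated on the velocity of the geodesic. Choose $\kappa>0$ with $\mathrm{Ric}\ge-(n-1)\kappa^2$ on unit vectors. Since $(\tr U)^2\le(n-1)\tr(U^2)$, the positive function $\eta=(\det A)^{1/(n-1)}$ satisfies
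\[
\frac{\eta''}\eta=\frac{\tr U'}{n-1}+\frac{(\tr U)^2}{(n-1)^2}\le-\frac{\mathrm{Ric}}{n-1}\le\kappa^2.
\]
For $w=e^{\kappa r}\eta$, this says that $e^{-2\kappa r}w'$ is nonincreasing. If $w'(r_0)<0$ for some $r_0>0$, then $w'\le w'(r_0)$ on $[r_0,\infty)$, contradicting $w>0$. Hence $\eta(r)\ge e^{-\kappa(r-1)}\eta(1)$ for $r\ge1$. As $\Theta(r\omega)=(\eta(r)/r)^{n-1}$, this proves \eqref{theta}.

Call a smooth function on $\R^n$, depending on $x$ and the frame, \emph{tame} if each of its derivatives, including the function itself, is bounded by $Ce^{C|v|}$ for some $C$ independent of $x$ and the frame. Sums, products and derivatives of tame functions are tame. We claim that $u\circ p$ is tame for each fixed $u\in C^\infty(M)$. Let $G^t$ be the geodesic flow on the compact unit tangent bundle $SM$, and let $X$ be its generator. For each $m$ there is $L\ge1$ such that $\|\phi\circ G^t\|_{C^m}\le L\|\phi\|_{C^m}$ for all $\phi\in C^\infty(SM)$ and $0\le t\le1$. By iteration,
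\[
\|\partial_t^l(\phi\circ G^t)\|_{C^m}=\|(X^l\phi)\circ G^t\|_{C^m}\le L^{t+1}\|X^l\phi\|_{C^m},\qquad t\ge0.
\]
If $\phi$ is the pullback of $u$ to $SM$, then $u(p(v))=\phi(G^{|v|}(x,v/|v|))$. This gives the required bounds for $|v|\ge1$, and for $|v|\le1$ they hold by compactness.

By a partition of unity, $g$ is a finite sum of tensors $u_1\,du_2\otimes du_3$ with $u_i\in C^\infty(M)$. So the coefficients $\wt g_{ij}$ are tame, and hence so is $\Theta^2=\det(\wt g_{ij})$. By \eqref{theta} and the chain rule, every real power of $\Theta$ is tame. By Cramer's rule, so are the $\wt g^{ij}$. It follows that $a$ and $b=\Theta\Delta_{\wt g}a$ are tame. Moreover $\wt g_{ij}=\delta_{ij}+\mathcal O(|v|^2)$ in normal coordinates, so $a(0)=1$ and $da(0)=0$. This proves (i).

The metric $\wt g$ is complete by the Hopf--Rinow theorem, since the lines through $0$ are geodesics. Hence the local isometry $p$ is a covering map. The ball of radius $\frac12\inj(M,g)$ about $y$ is simply connected, so it lifts to disjoint balls about the points of $p^{-1}(y)$, each of volume at least $C^{-1}$. By the Gauss lemma, $|v|$ is $1$-Lipschitz for $\wt g$. The balls with centers in $\{|v|\le2T\}$ therefore lie in $\{|v|\le2T+\inj(M,g)\}$. This set has $\wt g$-volume at most $Ce^{CT}$ because $\Theta$ is tame, and (ii) follows.

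Finally, apply the claim to the coordinate functions of our atlas, extended smoothly to $M$. This bounds the derivatives of $p$ in each chart. Since $b$ is tame, \eqref{V_def} and the chain rule give
\[
\sum_{|\gamma|\le m}|\partial^\gamma Vu(v)|^2\le Ce^{CT}W(p(v)),\qquad\text{where }W=\sum_{l\le m}|\nabla^lu|_g^2.
\]
Now $Vu$ is supported in $\{|v|\le2T\}$, and by \eqref{theta} and (ii),
\[
\int_{|v|\le2T}W(p(v))\,dv\le Ce^{CT}\int_{|v|\le2T}W(p(v))\,\Theta(v)\,dv\le Ce^{CT}\int_MW\,d\mathrm{vol}_g.
\]
This proves (iii).
\end{proof}

\end{document}
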